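\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper,centering,scale=0.75]{geometry}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Ergodicity with degenerate Poisson noise]{Ergodicity for the two-dimensional Navier--Stokes equations with degenerate Poisson noise of finite intensity}
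\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Navier--Stokes equations on the two-dimensional torus, driven by a compound Poisson process acting on four Fourier modes, have a unique invariant measure, to which every solution converges in law. The viscosity and the jump rate are arbitrary. The law of the jumps only needs to have finite moments and to dominate a multiple of Lebesgue measure on some ball. The Malliavin derivative of the solution has finite rank at all times, and the main step is to show that its range nevertheless comes to control all low frequencies.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the long-time behavior of the Navier--Stokes equations with jump noise
\begin{equation}\label{eq:ns}
\left\{
\begin{aligned}
&du(t)+\big(\nu Au(t)+B(u(t))\big)\,dt=\int_E z\,\mu(dt,dz)\\
&u(0)=u_0
\end{aligned}
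\right.
\end{equation}
on $\mathbb T^2=\mathbb R^2/2\pi\mathbb Z^2$. Here $A$ is the Stokes operator, $B(u)$ is the Leray projection of $(u\cdot\nabla)u$, and $\mu$ is a Poisson measure of \emph{finite} intensity on a finite dimensional space $E$. The hypotheses are listed in Section \ref{sec:est}. They allow $E$ to be spanned by the four fields with vorticity $\cos x_1$, $\sin x_1$, $\cos(x_1+x_2)$, $\sin(x_1+x_2)$.

For equations with monotone drift and Poisson noise, Marinelli and Ziglio \cite{MZ} obtained ergodic invariant measures. They proved uniqueness under conditions which force solutions with the same noise to approach each other. For \eqref{eq:ns} with small $\nu$ there is no such contraction, and uniqueness has to come from the noise. For compound Poisson noise it is known when the number of forced modes is large in terms of $\nu$ (see \cite{KS}, and \cite{Ne} for the Ginzburg--Landau equation). Degenerate compound Poisson noise was treated by Nersesyan and Raqu\'epas \cite{NR} in finite dimension. We know of no uniqueness result for \eqref{eq:ns} that covers, say, Gaussian jumps in a fixed set of modes at all viscosities.

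Our main result, Theorem \ref{thm:main}, fills this gap. For every $\nu>0$, every jump rate, and every jump law which has finite moments and dominates a multiple of Lebesgue measure on a ball of $E$, equation \eqref{eq:ns} has exactly one invariant measure, and the law of every solution converges to it. We do not obtain a rate of convergence.

The corresponding theorem is due to Hairer and Mattingly \cite{HM} for white noise, and to Kuksin, Nersesyan and Shirikyan \cite{KNS} for bounded colored noise. The closest result is that of Peng, Zhai and Zhang \cite{PZZ}, for subordinated Brownian motions with infinitely many jumps in every time interval. In all these works the noise on a bounded time interval contains infinitely many parameters, and the proofs rest on the non-degeneracy of the derivative of the solution with respect to them. For \eqref{eq:ns} the range $R_t$ of this derivative is finite dimensional, and the number of jumps per unit time may be far below the number of unstable directions. One therefore has to show that the directions accumulated in the past remain useful. No invariant cone condition is available for this purpose, and transport by a time-dependent field can push a solution to ever higher frequencies \cite{Ro}.

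We prove instead that frequencies can only increase slowly, whereas a cluster of a \emph{bounded} number of jumps brings most of a subspace down to the frequencies that it misses. The second fact is first established for special complex values of the times and sizes of the jumps. It is then carried over to real values by the subharmonicity of logarithmic volumes.

Several tools are borrowed. These are logarithmic convexity \cite{AN}, the trace formula for volumes \cite{CF}, the use of large short controls to generate new modes \cite{AS}, and the regularized control of \cite{HM}, which we turn into a coupling as in \cite{KNS}. Contraction in logarithmic mean also appears in \cite{LLL}. A return of single solutions to low frequencies, caused by non-degenerate white noise, was found in \cite{HPRY} by a different method.

Section \ref{sec:est} contains the setting and the estimates for the linearized equation. The effect of a cluster of jumps is analyzed in Section \ref{sec:cl}. Uniqueness and mixing are proved in Section \ref{sec:erg}, and examples are given in Section \ref{sec:ex}.

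\subsection{Notation}
Let $H$ be the space of square integrable, divergence-free fields with mean zero on $\mathbb T^2$, with norm $|\cdot|$ relative to normalized Lebesgue measure. Let $V=D(A^{1/2})$ and $|v|_V=|A^{1/2}v|$. Spaces and operators are complexified when needed. For $k\in\mathbb Z^2\setminus\{0\}$, let $e_k$ be the field with vorticity $|k|e^{ik\cdot x}$. Coefficients $u_k$ and matrix entries refer to this orthonormal basis. We set
\[
[u]_\sigma=\sum_k|k|^2e^{\sigma|k|}|u_k|,\qquad [u]=[u]_0,\qquad q(v)=|v|_V^2/|v|^2 .
\]
The orthogonal projection on a subspace $R$ is $\Pi_R$, and $P_\La$ is the one on $H_\La=\operatorname{span}\{e_k:|k|^2\le\La\}$. We write $n(R,\La)$ for the largest dimension of a subspace of $R\cap V$ on which $q\le\La$, and $h(R,\La)=n(R^\perp,\La)$.

For an operator $G$, $\|G\|$ and $\|G\|_2$ are the operator and Hilbert--Schmidt norms, and $\off(G)$ is the Hilbert--Schmidt norm of its off-diagonal part. The number of singular values of $G$ that are at least $\theta$ is $\rk_\theta G$. The product of the singular values of $G$ on a finite dimensional $R$ is $\vol(G|R)$. Finally, $X\lesssim Y$ means $X\le CY$ for a constant $C$.

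\section{A priori estimates}\label{sec:est}
Let $E\subset H$ be a finite dimensional space of real trigonometric polynomials which contains the real and imaginary parts of $e_{(1,0)}$ and $e_{(1,1)}$. Let $\mu$ be a Poisson measure on $\mathbb R_+\times E$ with compensator $\mathrm{Leb}\otimes m$. We assume throughout that
\begin{equation}\label{eq:hyp}
\int_E(1+|z|)^p\,m(dz)<\infty\quad\forall p\ge0,\qquad m\ge c\,\mathrm{Leb}_E\ \text{ on some ball of $E$},
\end{equation}
with $c>0$, and we put $\lambda=m(E)$. Rescaling time and $u$ preserves \eqref{eq:hyp}, so we take $\nu=1$.

Write $B_u=DB(u)$, so that $B(u)=\frac12B_uu$. The vorticity equation gives
\begin{equation}\label{eq:b}
B_{e_k}e_l=b_{k,l}\,e_{k+l},\qquad b_{k,l}=\frac{(k\wedge l)(|l|^2-|k|^2)}{|k|\,|l|\,|k+l|},\qquad |b_{k,l}|\le2|k+l| ,
\end{equation}
with $b_{k,-k}=0$. Let $J_{s,t}$ be the propagator of the linearized equation $v'=-Av-B_uv$.

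We recall some standard facts (cf. \cite{CF} and \cite[Ch.~2]{KS}). They follow by applying the deterministic theory between consecutive jumps $(\tau_i,z_i)$.

\begin{prop}\label{prop:std}
Equation \eqref{eq:ns} has a unique solution, which is smooth in space for $t>0$ and defines a Feller semigroup $\mathcal P_t$ on $H$. Moreover:

\textup{(i)} For $X=H$ or $V$, and for any second solution $u'$ with the same jumps,
\begin{align}
|u(t)|_X&\le e^{-t}|u_0|_X+\sum_{\tau_i\le t}e^{-(t-\tau_i)}|z_i|_X,\label{eq:diss}\\
|u(t)-u'(t)|&\le|u_0-u_0'|\exp\Big(C_0\int_0^t|u|_V^2\Big).\label{eq:lip}
\end{align}
The map $(u_0,z_1,\dots,z_n)\mapsto u(t)$ is smooth, with derivatives bounded on bounded sets uniformly in the jump times, and $J_{0,t}$ is compact for $t>0$.

\textup{(ii)} All moments of $\sup_{[t,t+1]}[u]$ are bounded, uniformly for $t\ge1$ and $u_0$ in bounded sets of $V$.

\textup{(iii)} Let $[u_0]_1\le1$, and let there be exactly $M$ jumps, all before time $1$. Every bounded box of $E^M$ has a complex neighborhood on which $u$ and $J$ are holomorphic in the jump sizes and $\sup_t[u]+\int_0^\infty[u]\,dt\lesssim1$, uniformly in $u_0$ and the jump times.
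\end{prop}

We shall also use complex times. By \eqref{eq:b}, a solution without jumps satisfies, along the ray $\arg t=\alpha$,
\begin{equation}\label{eq:ray}
\frac{d}{d|t|}[u]_\sigma\le\sum_k\big(C[u]_\sigma|k|-|k|^2\cos\alpha\big)|k|^2e^{\sigma|k|}|u_k| .
\end{equation}
Hence $u$ is holomorphic, with $[u]\le2[u_0]$, for $|\arg t|\le\pi/4$ and $|t|\le c[u_0]^{-2}$. Also, $[u]_\sigma$ decreases along the whole ray if $[u_0]_\sigma\le c\cos\alpha$. In the same way $[u(t)]_{t/2}$ decreases for real $t$ if $[u_0]$ is small. Combining this with \eqref{eq:diss} and parabolic smoothing on $[0,2\sigma]$, we get for large $\sigma$
\begin{equation}\label{eq:quiet}
|u_0|_V\le e^\sigma\text{ and no jumps in }[0,6\sigma]\quad\Longrightarrow\quad[u(6\sigma)]_\sigma\le e^{-\sigma}.
\end{equation}

Let $v$ solve the linearized equation, or the adjoint equation with time reversed. Since $|B_uv|+|B_u^*v|\lesssim[u]\,|v|_V$, the usual computation for Dirichlet quotients gives
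\begin{equation}\label{eq:q}
(\log|v|)'=-q+O([u]\sqrt q),\qquad q'\lesssim[u]^2q,\qquad q=q(v).
\end{equation}
In particular $J_{s,t}$ and $J_{s,t}^*$ are injective. At high frequencies the second bound can be improved.

\begin{lemma}\label{lm:speed}
Let $\La$ be large. Consider a time interval whose length, number of jumps and $\sup[u]$ are all at most $\La^{1/20}$. If $q(v)\le\La$ at some time of the interval, then $q(v)\le2\La$ at all its subsequent times (preceding times, for the adjoint equation).
\end{lemma}
\begin{proof}
Put $\beta=\La^{1/20}$, $\varrho=\La^{-1/4}$ and $f=\log|v|$. We argue up to the first time at which $q=3\La$. As $\beta^4\La^{3/4}=o(\La)$, it suffices to show that
\begin{equation}\label{eq:inc}
q(b)\le q(a)+C\beta^3\La^{3/4}
\end{equation}
if $(a,b)$ contains no jump. For $b-a\le6\varrho$ this follows from \eqref{eq:q}.

Otherwise $u$ and $v$ are holomorphic at $t+is$ for $t\in[a+\varrho,b]$ and $|s|\le\varrho$, with $[u]\le2\beta$. Let $t\ge a+2\varrho$ and $y=|s|/\sqrt\La$. The energy inequality on the segment from $t-y$ to $t+is$, together with \eqref{eq:q}, gives
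\[
f(t+is)\le f(t-y)+C\beta^2(y^2+s^2)/y\le f(t)+D|s|,\qquad D=C\beta^2\sqrt\La .
\]
The function $g(\zeta)=f(\zeta)+2D\varrho^{-1}\Re(\zeta-a)^2$ is subharmonic, and $g(t\pm i\varrho)<g(t)$. Apply the maximum principle to $g$ minus linear functions of $t$. It shows that $t\mapsto\max_{|s|\le\varrho}g(t+is)$ is convex, and this function is within $D\varrho$ of $g(t)$.

Now compare its difference quotients on $[a+2\varrho,a+3\varrho]$ and $[b-\varrho,b]$. The mean of $q$ on the second interval exceeds its mean on the first by at most $CD\beta/\varrho$. Using \eqref{eq:q} near $a$ and near $b$, we obtain \eqref{eq:inc}.
\end{proof}

The point of the next estimate is that its error is $O(\La)$, which is the cost of losing a single low mode. Set $\Theta_\La=\sum_l(\La-|l|^2)_+$.

\begin{lemma}\label{lm:vol}
Let $J$ be the propagator along the segment from $0$ to $\zeta=|\zeta|e^{i\alpha}$, $|\alpha|<\pi/2$, for a complex field $u$ with $[u]\le\La^{1/4}\cos\alpha$. For large $\La$ and every finite dimensional $R$,
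\[
\log\vol(e^{\La\zeta}J|R)\le\Theta_\La\Re\zeta+C\La\int_0^\zeta\Big([u]+\frac{[u]^2}{\cos\alpha}\Big)|dt| .
\]
\end{lemma}
\begin{proof}
Let $\Pi$ be the projection on the image of $R$ at the current time. Put $r=\sqrt\La$ and $y_l=|\Pi_{ll}-1_{\{|l|\le r\}}|$. The derivative of the logarithmic volume is at most
\[
\cos\alpha\,\Tr\Pi(\La-A)+|\Tr\Pi B_u|,\qquad\text{and}\qquad\Tr\Pi(\La-A)=\Theta_\La-\sum_ly_l\big||l|^2-\La\big| .
\]
If $l$ and $l+k$ lie on the same side of the circle of radius $r$, then $|\Pi_{l,l+k}|\le(y_l+y_{l+k})/2$, because $\Pi$ and $I-\Pi$ are positive. There are $O(|k|r)$ other values of $l$, and for them $|l+k|\le2|k|r$. By \eqref{eq:b},
\[
|\Tr\Pi B_u|\le C[u]\Big(\La+\sum_l|l|y_l\Big).
\]
Finally, $C[u]|l|-\cos\alpha\,||l|^2-\La|$ can be positive only if $||l|-r|\le C[u]/\cos\alpha$. There are $O(r+r[u]/\cos\alpha)$ such $l$, and each contributes $O([u]r)$.
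\end{proof}

\begin{lemma}\label{lm:pot}
\textup{(i)} If $D\ge0$ is superharmonic in the unit disc and $I\subset(-1,1)$ is a compact interval, then $\int_ID\lesssim_I(1-|a|)^{-1}D(a)$ for all $|a|<1$.

\textup{(ii)} Let $U$ be a product of discs or rectangles symmetric about the real axis, $Q\subset U$ a compact real box, and $U_0\subset U$ compact. If $D\ge0$ and $-D$ is plurisubharmonic in $U$, then $D\le C\inf_{U_0}D$ on at least half of $Q$, where $C=C(U,U_0,Q)$.

\textup{(iii)} Let $G$ be a holomorphic operator function on $U$ with $\|G\|\le1$, and let $\rk_\theta G\ge p$ at some point of $U_0$. For each $\kappa\in(0,1)$, one has $\rk_{\theta^{C/\kappa}}G\ge(1-\kappa)p$ on at least half of $Q$.
\end{lemma}
\begin{proof}
The Green function with pole $b$ has integral $O(1-|b|)$ over $I$, and is $\gtrsim(1-|a|)(1-|b|)$ at $a$. So (i) follows from the Riesz decomposition and Harnack's inequality. For (ii), apply (i) in each variable after a conformal map, and then Markov's inequality. For (iii), take $D=-\log|f|$, where $f$ is the determinant of a suitable $p\times p$ compression of $G$.
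\end{proof}

\section{The action of a cluster of jumps}\label{sec:cl}
In this section $\delta\in(0,1/100]$ is fixed, $\La$ is large, and
\[
r=\sqrt\La,\quad\sigma=\delta\log\La,\quad\ve=e^{-\sigma},\quad T_0=r^{-1}\log^2r,\quad P=P_\La,\quad j=\dim H_\La\sim\pi\La .
\]
The symbol $o(1)$ refers to $\La\to\infty$, uniformly in the data, and is meant in norm for operators. Note that $\ve\log^pr=o(1)$ for every $p$.

We fix a real datum with $[u_0]_\sigma\le\ve$. We also fix a finite dimensional $R\subset V$ and a number $N$ of one of the following three types:
\begin{itemize}
\item[(a)] $\dim R\le\La/2$, $q\le600\La$ on $R$, and $N=\La^{-1}\Tr A\Pi_R$;
\item[(b)] $n(R,600\La)\ge12\La$ and $N=\La$;
\item[(c)] $1\le N\le\La$, and at most $N$ singular values of $P_{4\La}|R^\perp$ exceed $r^{-1/2}$.
\end{itemize}
Our aim is Theorem \ref{thm:cl}. It says that, apart from a small multiple of $N$ dimensions, a bounded number of jumps can bring $R$ to low frequencies in case (a), and can expel $R^\perp$ from them in cases (b) and (c).

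As an auxiliary device we use the Galerkin system on $H_{L^2}$, where $L=K_0r$ and $K_0$ is a large constant to be chosen last. Its operators are extended by zero to $H$.

\subsection{Projection along the fast directions}
If $J$ is a propagator and $PJ$ is invertible on $H_\La$, we call
\[
F=(PJ|H_\La)^{-1}PJ
\]
its \emph{filter}. This is the projection on $H_\La$ along $\ker PJ$. We also set
\begin{equation}\label{eq:X}
X(w)=-\La\int_0^\infty e^{tA}PA^{-1/2}B_{e^{-tA}w}\,e^{-tA}(I-P)\,dt .
\end{equation}
The operator $X(e_d)$ maps $e_l$ to $x_{d,l}\,e_{l'}$, where $l'=l+d$ and
\begin{equation}\label{eq:x}
|x_{d,l}|=\frac{\La}{|d|^2+|l|^2-|l'|^2}\cdot\frac{|l\wedge l'|\,|l'\cdot(2l-l')|}{|d|\,|l|\,|l'|^2}\,1_{\{|l'|\le r<|l|\}}\le\frac{2\La}{|d|^2}.
\end{equation}

\begin{lemma}\label{lm:filter}
Let $|\arg\zeta|\le\pi/4$ and $T_0/2\le|\zeta|\le2T_0$, and let $[u]\lesssim\ve$ on the segment $[0,\zeta]$. The following holds for the full and for the Galerkin propagator $J$ on this segment.

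\textup{(i)} The filter exists, and $\|A^{-1/2}(F-P)\|\lesssim\ve T_0$, so that $F=P+o(1)$. If $[u]_\vartheta\lesssim\ve$, the entries of $F-P$ are $o(1)e^{-\vartheta|l-l'|}$.

\textup{(ii)} For $\zeta=T_0$, one has $\log|\det(e^{\La T_0}PJ|H_\La)|\ge(\Theta_\La-C\ve\La)T_0$.

\textup{(iii)} If $u$ is a solution without jumps and $|d|\ge r/20$, the derivative $\partial_dF$ of the filter with respect to $u(0)$ in the direction $e_d$ satisfies $\La A^{-1/2}\partial_dF=X(e_d)+o(1)$.
\end{lemma}
\begin{proof}
Put $\tilde A=A-\La$, $\tilde v=e^{\La t}v$ and $P^\perp=I-P$. Prescribe $P\tilde v(\zeta)=a$ and $P^\perp\tilde v(0)=y$. The linearized equation becomes
\begin{equation}\label{eq:LP}
\tilde v(t)=e^{(\zeta-t)\tilde A}a+e^{-t\tilde A}y+\int_t^\zeta e^{(s-t)\tilde A}PB_u\tilde v\,ds-\int_0^te^{-(t-s)\tilde A}P^\perp B_u\tilde v\,ds .
\end{equation}
All the exponentials are contractions. Moreover $\|A^{-1/2}B_u\|\le2|u|_{\ell^1}$, where $|u|_{\ell^1}=\sum|u_k|$, and $\|A^{1/2}e^{-t\tilde A}P^\perp\|\lesssim r+|t|^{-1/2}$. So the integral operator has norm $O(\ve rT_0)=o(1)$ in the supremum norm, and \eqref{eq:LP} is uniquely solvable.

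Taking $y=0$ shows that $F$ exists. Taking $a=0$ gives
\begin{equation}\label{eq:F}
Fy=-\int_0^\zeta e^{s\tilde A}PB_u\tilde v\,ds,\qquad\tilde v(s)=e^{-s\tilde A}y+o(|y|),
\end{equation}
which proves the first bound in (i). By translation covariance and analytic continuation, replacing $u_k$ by $e^{\theta\cdot k}u_k$ multiplies $F_{l'l}$ by $e^{\theta\cdot(l'-l)}$. Optimizing over $|\theta|\le\vartheta$ gives the second bound.

The same argument on $[0,t]$ shows that $J_{0,t}H_\La$ is the graph over $H_\La$ of an operator $G(t)=o(1)$. By Liouville's formula, the logarithm in (ii) equals $\Theta_\La T_0-\Re\int\Tr PB_u(P+G)\,dt$. The diagonal of $B_u$ vanishes, and the trace norm of $PB_uP^\perp$ is $\lesssim\sum_k|u_k|\,r\cdot|k|r\lesssim\ve\La$. This proves (ii).

For (iii), let $w(t)=J_{0,t}e_d$. Duhamel's formula gives $|w(t)-e^{-tA}e_d|_{\ell^1}\lesssim\ve/r$, hence $\int|w|_{\ell^1}|dt|\lesssim1/\La$. Differentiating \eqref{eq:LP}, we get $|\partial_d\tilde v|\lesssim|y|/r$. Now differentiate \eqref{eq:F} and multiply by $\La A^{-1/2}$. The terms containing $\partial_d\tilde v$ or $w-e^{-tA}e_d$ are $O(\La\ve T_0/r)=o(1)$. The remaining term is $X(e_d)+o(1)$, because $\La T_0\to\infty$.
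\end{proof}

\subsection{Chains of complex jumps}
Let $f_1$ and $f_2$ be the shear flows with vorticity $\cos x_1$ and $2\cos(x_1+x_2)$, and let $f$ be a translate of one of them. Then $f\in E$ is an eigenvector of $A$, and $B(f)=0$.

A \emph{pulse} $(f,s)$ of duration $t$ consists of the jump $-(s/t)f$, free evolution for time $t$, and the jump $(s/t)e^{-tA}f$. For $\theta\in[0,1]$, the field $\tilde u=u(\theta t)+(s/t)e^{-\theta tA}f$ solves
\begin{equation}\label{eq:pulse}
\partial_\theta\tilde u=-t\big(A\tilde u+B(\tilde u)\big)+sB_{e^{-\theta tA}f}\,\tilde u .
\end{equation}
For the Galerkin system, \eqref{eq:pulse} defines the pulse also for complex $t$ near $0$. At $t=0$ it is the linear map $e^{sB_f}$.

A \emph{block} consists of the following, in this order: a free evolution, the pulses $(f_2,-s_2)$ and $(f_1,-s_1)$, the jump $\eta e_{\pm(1,1)}$, and the pulses $(f_1,s_1)$ and $(f_2,s_2)$. All its fields may be subjected to a common translation $\mathcal T_y$, $y\in\mathbb T^2$. If the four pulses have duration zero, the part of the block after the free evolution is the map
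\begin{equation}\label{eq:w}
u\mapsto u+\eta\,w(s),\qquad w(s)=\mathcal T_y\,e^{s_2B_{f_2}}e^{s_1B_{f_1}}e_{\pm(1,1)} .
\end{equation}
It thus acts as a jump in a direction which need not belong to $E$.

A \emph{chain} starts from $u_0$ and consists of a fixed number $M/5$ of blocks, with complex parameters $|s|\le r^{-3}$ and $|\eta|\le r^{-20}$. It has $M$ durations $t=(t_1,\dots,t_M)$, each followed by one jump, and it ends with free evolution for time $T_0-\sum t_p$. Put $t_*=\sigma/(8ML)$, and note that $rt_*\to\infty$.

\begin{lemma}\label{lm:chain}
The Galerkin filter $F(t)$ of a chain is holomorphic in the polydisc $|t_p|<t_*$. There $F=P+o(1)$, and the entries of $F$ are $O(e^{-|l-l'|})$. For $t\in Q_*=[t_*/4,t_*/2]^M$, the jumps are $O(1/r)$, and the filter of the full equation differs from $F(t)$ by $O(e^{-\sigma(L-r)/2})$.
\end{lemma}
\begin{proof}
In the Galerkin system $|t_p||k|^2\le|t_p|L|k|$. We estimate \eqref{eq:pulse}, and the free evolutions in the blocks, in the norm $[\cdot]_\vartheta$, letting $\vartheta$ decrease at rate $|t_p|L$ from the value $\sigma$. This absorbs the term $A$. The other terms produce the growth rate $O(t_*L\ve+|s|Le^{2\sigma})=o(1)$. Hence $[\tilde u]_{\sigma/2}\lesssim\ve$ throughout the blocks.

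Conjugation by $e^{\tau A}$, with $|\tau|\le Mt_*$, multiplies an entry by at most $e^{\sigma|l-l'|/4}$. Therefore the propagator of the blocks is $e^{-\bar tA}U$, where $\bar t=\sum t_p$ and
\begin{equation}\label{eq:U}
U=I+o(1),\qquad A^{-1/2}UA^{1/2}=I+o(1).
\end{equation}
Let $F'$ be the filter of the final evolution. By Lemma \ref{lm:filter}(i) with $\vartheta=\sigma/2$, we have $e^{\bar tA}F'e^{-\bar tA}U=P+o(1)$. The kernel of this operator is $\ker PJ$, so $F$ exists, is holomorphic, and equals $P+o(1)$. Complex translation gives the decay of the entries, as before.

Let now $t\in Q_*$. Multiply the $k$-th coefficient of $u_0$ and of each jump by $\xi^{|k_1|+|k_2|}$. By \eqref{eq:ray} and Lemma \ref{lm:filter}, both filters are holomorphic and bounded for $|\xi|\le e^{\sigma/2}$. The coefficient of $\xi^n$ in $u$ has frequencies at most $n$, and the one in $PJ$ involves only frequencies at most $r+n$. So the two filters have the same Taylor coefficients for $n\le L-r$. Cauchy's estimates conclude the proof.
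\end{proof}

Call a Galerkin chain \emph{special} if all its pulses have duration zero and the maps \eqref{eq:w} are applied at imaginary total times $i\tau_1,i\tau_2,\dots$, with $|\tau_p|\le t_*/4$.

Fix the first few blocks of a special chain. In the next block, at time $i\tau$, let an arbitrary jump $w\in H_{L^2}$ occur. Let all later blocks have zero durations and $\eta=0$. For $w=0$ the filter does not depend on $\tau$, by the group property of the holomorphic flow. We denote by $Y_\tau(w)$ its differential at $w=0$.

\begin{lemma}\label{lm:Y}
One has $\|Y_\tau(e_d)\|\lesssim r^3$, and the entries of $Y_\tau(e_d)$ are $O(r^3e^{-|l'-l-d|})$. For $|d|\ge r/20$,
\[
\La A^{-1/2}Y_\tau(e_d)=e^{i\tau A}X(e_d)e^{-i\tau A}P_{L^2}+o(1).
\]
For $|s|\le r^{-3}$ one has $\|Y_\tau(w(s))\|\le r$, and the jump $\eta w(s)$ changes the filter by $\eta Y_\tau(w(s))+O(r|\eta|^2)$.
\end{lemma}
\begin{proof}
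Since $e^{i\tau A}$ is an isometry, no analytic weight is needed in the previous proof when the chain is special. So the filter is holomorphic and bounded as long as each jump has $[\,\cdot\,]\le\ve$. Cauchy's estimates and complex translation give all the bounds stated. They also show that the earlier jumps affect $Y_\tau(e_d)$ by $O(r^{-16})$, so we may omit these jumps in proving the displayed formula.

Let $J_1=e^{-i\tau A}U$ be the propagator up to time $i\tau$. Let $F'$ be the filter from $i\tau$ to $T_0$, and $Z=F'J_1|H_\La$. Then $F=Z^{-1}F'J_1$, hence
\[
Y_\tau(e_d)=Z^{-1}(\partial_dF')J_1(I-F).
\]
By \eqref{eq:U} and Lemma \ref{lm:filter}(i), $A^{-1/2}ZA^{1/2}=e^{-i\tau A}+o(1)$. The formula now follows from Lemma \ref{lm:filter}(iii).
\end{proof}

\subsection{The rank of the first variation}
Only very small values of $s$ occur in chains. However, $Y_\tau(w(s))$ is entire in $s$, so we may first study it for large real $s$.

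\begin{lemma}\label{lm:w}
Let $y=0$, $K_1\ge1$ and $\gamma\in(0,1)$. There are $c_1,C_1>0$, independent of $M$ and of $K_0$ once $K_0$ is large, and a random choice of the sign and of $s\in[0,C_1r]\times[0,C_1]$, with the following properties. One has $|w(\xi s)|\le e^{C_1r}$ for $|\xi|\le2$. For every $\omega>0$ and large $\La$, one can write $rw(s)=w^\flat+w'$, where:
\begin{itemize}
\item[(i)] $w^\flat$ has frequencies in $r/40\le|d|\le C_1r$, and $|w^\flat|_{L^\infty}\lesssim_\omega1$;
\item[(ii)] $|w'|\lesssim r^2$ and $\sum_{|d|\ge r/20}|w'_d|^2\le\omega^2$;
\item[(iii)] $p_d:=\E|w^\flat_d|^2\ge c_1/\La$ if $r/20\le|d|\le2K_1r$ and $|d_1-d_2|\ge\gamma r$;
\item[(iv)] $\sup_{k\ne0}\sum_dp_d\min\big(1,|t_*k\cdot d|^{-1}\big)=o(1)$.
\end{itemize}
\end{lemma}
\begin{proof}
Take the sign, $s_1/r\in[1/C,C]$ and $s_2\in[0,C]$ independent and uniform, with $C=C(K_1,\gamma)$ large. The two signs give complex conjugate fields, so we consider the sign $+$. On vorticities,
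\[
B_{f_1}=\sin x_1\,\partial_2(1+\Delta^{-1}),\qquad B_{f_2}=\sin(x_1+x_2)(\partial_2-\partial_1)(1+2\Delta^{-1}).
\]
The first operator links neighbors on the line $\{(n,1)\}$, with entries at most $1/2$. The second links neighbors on $(n,1)+\mathbb Z(1,1)$, with entries at most $|n-1|/2$. Majorizing the exponential series, we get $|w(\xi s)|\le e^{C_1r}$ for $|\xi|\le e^2$, with or without Galerkin truncation. The two versions have the same Taylor coefficients in $\xi$ up to order $L/2-1$. For large $K_0$ they therefore differ by $O(e^{-r})$ at $\xi=1$, and we may drop the truncation.

Write the vorticity of $e^{s_1B_{f_1}}e_{(1,1)}$ as $\sum_{n\ge0}\alpha_ne^{i(nx_1+x_2)}$, and put $a_n=n^2/(n^2+1)$. As $a_0=0$, the sequence $(\sqrt{a_n}\alpha_n)_{n\ge1}$ evolves by the unitary group of a Jacobi matrix, and $|\alpha_0|\lesssim s_1$. This matrix has zero diagonal and off-diagonal entries of modulus $\frac12\sqrt{a_na_{n+1}}=\frac12+O(n^{-2})$.

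We use two classical theorems. First, a Jacobi matrix whose entries have bounded variation and tend to these free values has purely absolutely continuous spectrum filling $(-1,1)$ \cite{MN}. Since our matrix has norm at most $1$, its singular subspace has dimension at most $2$. Second, for trace class perturbations the wave operators exist and are complete (Kato--Rosenblum, \cite[\S XI.3]{RS}). We compare the matrix, completed by the free one on $n\le0$, with multiplication by $\sin x_1$. As $s_1\to\infty$, the vorticity then equals
\[
\psi(x_1)e^{is_1\sin x_1}e^{ix_2}+\alpha_0e^{ix_2}+\Omega_{s_1}+o(1)\quad\text{in }L^2 .
\]
Here $\Omega_{s_1}$ stays in a compact set, and $\psi\in L^2$ is non-zero because the initial vector is cyclic. The first term tends weakly to zero, which is why the compact factor $\sqrt{a_n}-1$ could be discarded.

The group $e^{s_2B_{f_2}}$ differs from that of the transport operator $\sin(x_1+x_2)(\partial_2-\partial_1)$ by a norm continuous family of compact operators. So it acts on the first term by transport, up to $o(1)$. The images of the other terms have norm $o(1)$ at frequencies $|d|\ge r/20$. For $\Omega_{s_1}$ this follows from compactness, and for $\alpha_0e^{ix_2}$ from exponential decay of the coefficients.

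Replace $\psi$ by a trigonometric polynomial $\psi^\flat$ sufficiently close to it in $L^2$, and let $\Omega^\flat$ be the transported first term. It is bounded by $\sup|\psi^\flat|$, and it has a smooth amplitude and the phase
\[
s_1\Phi,\qquad\Phi(x)=\sin\big(x_1-s_2\sin(x_1+x_2)\big).
\]
Let $w^\flat$ be the field with vorticity $r\chi(|\nabla|/r)\Omega^\flat$. Here $\chi$ is smooth, supported in $[1/40,C_1]$ and equal to $1$ on $[1/20,C_1/2]$, and $C_1$ is so large that $|s_1\nabla\Phi|<C_1r/4$. Then (i) and (ii) hold.

Every weak limit of $\sum p_d\delta_{d/r}$ is dominated by a multiple of the law of $\pm(s_1/r)\nabla\Phi(x)$, with $x$ uniform. This law charges no line through the origin. Since $rt_*\to\infty$, (iv) follows by compactness of the set of directions.

The coefficient of $\Omega^\flat$ at $(n,1)+p(1,1)$ is $\beta_n(s_1)\mathrm J_p(s_2(1-n))$. Here $\mathrm J_p$ is the Bessel function, and $\beta_n(s_1)$ is the $n$-th coefficient of $\psi^\flat e^{is_1\sin x}$. Choose a compact interval $I\subset(0,\pi)\setminus\{\pi/2\}$ such that $\psi$ does not vanish a.e. on $I\cup-I$. Let $n$ have the sign of $\cos x$ on $I$. We use stationary phase; the cross term oscillates in $s_1$ and averages out. As $|n|\to\infty$ we get
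\[
\int_{\{n/\cos x\,:\,x\in I\}}|\beta_n(s_1)|^2ds_1\to\frac1{2\pi}\int_I\frac{|\psi^\flat(x)|^2+|\psi^\flat(-x)|^2}{|\cos x|}\,dx .
\]
The limit is bounded below independently of $\omega$. In the same way $\int_{6K_1r}^{12K_1r}\mathrm J_p(t)^2dt\gtrsim1$ for $|p|\le3K_1r$. Since $s_1$ and $s_2$ are independent, this gives (iii) for one sign of $d_1-d_2=n-1$. The conjugate field gives it for the other sign.
\end{proof}

\begin{lemma}\label{lm:rank}
For every $K_1\ge1$ there is $c>0$, independent of $M$ and of large $K_0$, such that the following holds for large $\La$. Let $\sC$ and $\sK$ be operators of norm at most $2$. Let $\sK_0$ be an orthogonal projection with $\sK=\sK\sK_0$ and $\|\sK-\sK_0\|\le r^{-1/4}$. Suppose that $\sC$ or $\sK_0$ has rank at most $g$, where $g\ge1$, and that for some $\varrho\le r$
\begin{equation}\label{eq:gap}
\sC=P_{\varrho^2}\sC,\qquad\|P_{(\varrho+r/10)^2}\sK\|\le r^{-10}.
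\end{equation}
Let $\mathsf a=\Tr\sC\sC^*$, and let $\mathsf b$ be the sum of $(\sK_0)_{ll}$ over $\max(r,\varrho+r/10)<|l|\le K_1r$. Assume that
\begin{equation}\label{eq:ab}
\min(\mathsf a,\mathsf b)\ge g/K_1,\qquad\max(\mathsf a,\mathsf b)\ge\La/K_1,\qquad\off(\sC\sC^*)\off(\sK_0)\le K_1g .
\end{equation}
Then there are $|\tau|\le t_*/4$, $y$, a sign, and $|s|\le r^{-3}$ such that
\[
\rk_{\theta'}\big(\sC^*A^{-1/2}Y_\tau(w(s))\sK\big)\ge cg,\qquad\theta'=r^{-r/c}.
\]
\end{lemma}
\begin{proof}
Take $s$ and the sign as in Lemma \ref{lm:w}, and take $\tau$ and $y$ uniform and independent. Set
\[
Z=\La r\,\sC^*A^{-1/2}Y_\tau(w(s))\sK=Z_0+Z_1,\qquad Z_0=\sC^*e^{i\tau A}X(\mathcal T_yw^\flat)e^{-i\tau A}\sK_0 .
\]
We have $\|A^{-1/2}B_w\|\lesssim|w|_{L^\infty}$. Since $w^\flat$ has its spectrum in an annulus, $|e^{-tA}w^\flat|_{L^\infty}\lesssim e^{-c\La t}|w^\flat|_{L^\infty}$. Hence \eqref{eq:X} gives $\|X(\mathcal T_yw^\flat)\|\lesssim_\omega1$, and so $\|Z_0\|\lesssim_\omega1$.

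After averaging in $y$, different frequencies $d$ of $w$ contribute orthogonally to Hilbert--Schmidt norms. For $|d|<r/20$, Lemma \ref{lm:Y} and \eqref{eq:gap} show that $\La\sC^*A^{-1/2}Y_\tau(e_d)\sK$ and $\sC^*e^{i\tau A}X(e_d)e^{-i\tau A}\sK$ are $O(r^{-5})$. For the other $d$ we use the formula of Lemma \ref{lm:Y} and Lemma \ref{lm:w}(ii). All operators involved have rank at most $g$, so
\begin{equation}\label{eq:Z1}
\E\|Z_1\|_2^2\le(C\omega^2+o(1))g .
\end{equation}

With $\Gamma=\sC\sC^*$ we have
\[
\E\|Z_0\|_2^2=\sum_dp_d\sum_{l,k}\Gamma_{l+k+d,\,l+d}\,(\sK_0)_{l,\,l+k}\,x_{d,l}\,\overline{x_{d,l+k}}\;\E e^{-2i\tau k\cdot d}.
\]
Apply the Cauchy--Schwarz inequality with the weights $p_d|\E e^{-2i\tau k\cdot d}|$. By Lemma \ref{lm:w}(iv), the terms with $k\ne0$ add up to $o(1)\off(\Gamma)\off(\sK_0)=o(g)$.

The terms with $k=0$ are non-negative. Consider pairs $(l',l)$, with $|l'|\le\varrho$ and $l$ in the range defining $\mathsf b$, and put $d=l'-l$. Call a pair bad if
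\[
|l\wedge l'|\le\gamma r|l'|,\quad\text{or}\quad|l'\cdot(2l-l')|\le\gamma r|l'|,\quad\text{or}\quad|d_1-d_2|\le\gamma r .
\]
Each $l$ and each $l'$ belongs to $O_{K_1}(\gamma\La+r)$ bad pairs. For the other pairs, $p_d|x_{d,l}|^2\gtrsim1/\La$ by \eqref{eq:x} and Lemma \ref{lm:w}(iii). Choose $\gamma=\gamma(K_1)$ small. By \eqref{eq:ab}, the bad pairs then carry at most half of $\sum\Gamma_{l'l'}(\sK_0)_{ll}=\mathsf{ab}$. Therefore $\E\|Z_0\|_2^2\ge2c_2g$, with $c_2>0$ independent of $\omega$.

Fix $\omega$ small. By \eqref{eq:Z1}, some outcome satisfies $\|Z_0\|_2^2\ge4\|Z_1\|_2^2+c_2g$. Split $H$ according to whether the singular values of $Z$ are at least $c_3=\sqrt{c_2}/4$ or not. This gives
\[
\|Z_0\|_2\le\|Z_0\|(\rk_{c_3}Z)^{1/2}+c_3\sqrt g+\|Z_1\|_2,
\]
so that $p:=\rk_{c_3}Z\gtrsim g$.

Finally, replace $s$ by $\xi s$. Let $f(\xi)$ be the determinant of a $p\times p$ compression of $Z$ with $|f(1)|\ge c_3^p$. We have $|f|\le e^{Crp}$ for $|\xi|\le2$. By Hadamard's three circles theorem, $|f(\xi)|\ge r^{-Crp}$ for some $|\xi|=r^{-5}$. At this point at least $p/2$ singular values exceed $r^{-C'r}$.
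\end{proof}

\subsection{Return to real jumps}
We now iterate the last lemma, and then make the durations real.

\begin{prop}\label{prop:cx}
For every $\kappa\in(0,1)$ there are $M$, $K_0$ and $C$ such that the following holds for large $\La$. For at least half of the $t\in Q_*$, there are complex jumps of size $O(1/r)$ and a $j$-dimensional space $R^+$ such that the filter of the full equation satisfies
\begin{equation}\label{eq:det}
\vol(F|R^+)\ge r^{-C(1+N)r}.
\end{equation}
Moreover, $R\cap R^+$ has codimension at most $\kappa N$ in $R$ in case \textup{(a)}, and in $R^+$ in cases \textup{(b)} and \textup{(c)}.
\end{prop}
\begin{proof}
Let $j_*=\dim R$ in case (a), and $j_*=j$ otherwise. For a filter $F$, put $G=F|R$, and call $g=j_*-\rk_\theta G$ its defect at threshold $\theta$.

\emph{Step 1: the initial defect.} There is $R_0\subset R$, of dimension at least $j_*-8N$, on which $|Pv|\ge\frac34|v|$. In case (a), take the span of the eigenvectors of the form $|\cdot|_V^2$ on $R$ with eigenvalues at most $\La/8$. In case (b), take $R_0=0$.

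In case (c), let $\cW\subset H_{4\La}$ be the spectral subspace of $P_{4\La}(I-\Pi_R)P_{4\La}$ for $[0,1/r]$. It has codimension at most $N$. The map $\iota=\Pi_R(P_{4\La}\Pi_R|\cW)^{-1}$ from $\cW$ to $R$ satisfies
\[
P_{4\La}\iota a=a,\qquad|\iota a|^2\le(1-1/r)^{-1}|a|^2 .
\]
Take $R_0=\iota(\cW\cap H_\La)$, which has dimension at least $j-N$. By the decay of the entries of $F$,
\begin{equation}\label{eq:lift}
|Fv|\ge(1-1/r)|v|\ \text{ on }R_0,\qquad|F\iota a|\lesssim e^{-r/4}|a|\ \text{ if }P_{2\La}a=0 .
\end{equation}

In all cases $g\le8N$ for $\theta\le1/2$, since $F=P+o(1)$.

\emph{Step 2: one more block.} Consider a special chain in which some blocks have been chosen and the rest are trivial. Suppose that $\theta\le r^{-20}$ and $g>\kappa N/2$. Let $\cK\subset R$ be the singular subspace of $G$ for the values below $\theta$, and let $\cC=H_\La\ominus G(R\ominus\cK)$. We check the hypotheses of Lemma \ref{lm:rank}, with $K_1=K_1(\kappa)\ge40$, for operators such that $\sK$ has range in $\cK$ and $A^{-1/2}\sC$ has range in $\cC$.

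In case (a), $\dim\cK=g$, and we take $\sK=\sK_0=\Pi_\cK$ and $\varrho=r/\sqrt2$. On $\cK$ we have $Pv=O(\theta|v|)-F(I-P)v$. This gives \eqref{eq:gap} and $\|P\sK\|=o(1)$, hence $\mathsf b\ge g/3$. Put $R'=P_{\La/2}FR$ and $\sC=r^{-1}A^{1/2}(P_{\La/2}-\Pi_{R'})$. As $\dim R'\le\La/2$, we have $\mathsf a\ge(\pi/8-1/4-o(1))\La$. For $v\in R_0$ we have $|P_{\La/2}Fv|\ge|v|/2$ and $|Fv|_V\le2|v|_V$. By the min-max principle, $\Tr A\Pi_{R'}\lesssim\La N$. Thus $\off(\sC\sC^*)^2\lesssim N$, while $\off(\sK_0)^2\le g$.

In cases (b) and (c), $\dim\cC=g\le4\La$. We take $\varrho=r$ and $\sC=\Pi_{A^{1/2}\cC}$, so that $\mathsf a=g$ and $\off(\sC\sC^*)^2\le g$.

In case (b), the equations $P_{2\La}v=Fv=0$ impose $(3\pi+o(1))\La$ conditions. They therefore hold on a subspace of $R$ of dimension $\lceil\La\rceil$ on which $q\le600\La$. Let $\sK=\sK_0$ be the projection on this subspace. Then $\mathsf b\ge\La/2$ and $\off(\sK_0)^2\le2N$.

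In case (c), $G$ has at most $N$ singular values in $[\theta,1/2)$. Let $\sK_0$ be the projection on the space of those $a\in\cW$ for which $P_{2\La}a=0$ and $\iota a$ is orthogonal to the corresponding singular vectors. This space has codimension at most $2N$ in $H_{4\La}\ominus H_{2\La}$. Hence $\mathsf b\ge\La$ and $\off(\sK_0)^2\le2N$. Put $\sK=\Pi_\cK\iota\sK_0$. By \eqref{eq:lift}, $\sK=\iota\sK_0+O(e^{-r/4})$, which gives the remaining hypotheses.

Lemma \ref{lm:rank} now provides a block for which $Y=Y_\tau(w(s))$ satisfies $\rk_{\theta'/2}(\Pi_\cC Y|\cK)\ge cg$. Write the new $G$ in block form, from $(R\ominus\cK)\oplus\cK$ to $(H_\La\ominus\cC)\oplus\cC$. By Lemma \ref{lm:Y}, the Schur complement of its first block is
\[
\Sigma(\eta)=\Sigma(0)+\eta\,\Pi_\cC Y|\cK+O(\eta^2r^2/\theta).
\]
Take $\eta=\theta\theta'r^{-20}$. Then $\Sigma(\eta)-\Sigma(-\eta)$ has at least $cg$ singular values above $\eta\theta'/2$. So one of $\Sigma(\pm\eta)$ has at least $cg/2$ singular values above $\eta\theta'/4$. With that sign, the defect at threshold $\eta\theta'/8$ is at most $(1-c/2)g$.

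Start with $\theta=r^{-20}$. After a number $M/5$ of blocks depending only on $\kappa$, the defect at a threshold $r^{-Cr}$ is at most $\kappa N/2$. The constant $C$ does not depend on $K_0$.

\emph{Step 3: real durations.} Keep all other parameters fixed, and let $t$ vary in the polydisc of Lemma \ref{lm:chain}. The block of $G(t)$ from $R_0$ to $PR_0$ has an inverse of norm at most $2$. Its Schur complement is therefore holomorphic and bounded, and has rank at most $8N$. Up to constant factors in small thresholds, $\rk_\theta G$ is the sum of $\dim R_0$ and the corresponding rank of this Schur complement.

The special chain lies in the closed polydisc of radius $t_*/2$. We rescale by $t_*$ and apply Lemma \ref{lm:pot}(iii) to the Schur complement. On half of $Q_*$, the defect at a threshold $r^{-Cr}$ is then at most $\kappa N$, with $C$ still independent of $K_0$. Now choose $K_0$ so large that $e^{-\sigma(L-r)/2}=r^{-\delta(K_0-1)r}$ is negligible compared with this threshold. By Lemma \ref{lm:chain}, the same bound on the defect holds for the full equation.

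Let $R_1\subset R$ be the singular subspace for the values above the threshold, and put $R^+=R_1\oplus(H_\La\ominus FR_1)$. Since $F$ is the identity on $H_\La$, we have $\vol(F|R^+)\ge\vol(F|R_1)$. The product of the largest $\dim R_0$ singular values is at least $e^{-C(1+N)r}$. In case (c) this follows from \eqref{eq:lift}. In case (a) it follows from $(\dim R)^2\lesssim\Tr A\Pi_R=\La N$. At most $8N$ singular values remain, and \eqref{eq:det} follows.
\end{proof}

\begin{thm}\label{thm:cl}
For every $\kappa\in(0,1)$ there are $M$ and $T$ such that the following holds for large $\La$. For some $\zeta\in[T,2T]$, with probability at least $(\log\La)^{-M-1}$, the propagator $J=J_{0,\zeta}$ of \eqref{eq:ns} has this property:
\begin{itemize}
\item in case \textup{(a)}, $|Jv|\ge e^{-2\La\zeta}|v|$ on a subspace of $R$ of codimension at most $\kappa N$;
\item in cases \textup{(b)} and \textup{(c)}, every subspace of $(JR)^\perp$ on which $|J^*\varphi|\ge e^{-\La\zeta/2}|\varphi|$ has dimension at most $\kappa N$.
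\end{itemize}
\end{thm}
\begin{proof}
Apply Proposition \ref{prop:cx} with $\kappa/2$. Fix one of the $t$ it provides, with its jumps $z^*$ and its space $R^+$. Multiply all the durations, including the final one, by $\zeta/T_0$, and keep the jumps fixed.

By \eqref{eq:ray}, the solution is holomorphic in $\zeta$, with $[u]\le2\ve$, in the sector $|\arg\zeta|<\pi/2-1/\log r$. By Lemma \ref{lm:vol}, the superharmonic function
\[
D(\zeta)=(\Theta_\La+\La/\log r)\Re\zeta-\log\vol(e^{\La\zeta}J|R^+)
\]
is non-negative in this sector. We have $\vol(J|R^+)\ge|\det(PJ|H_\La)|\vol(F|R^+)$ and $\La T_0=r\log^2r$. So Lemma \ref{lm:filter}(ii) and \eqref{eq:det} give
\[
D(T_0)\lesssim(1+N)\La T_0/\log r .
\]
Map the sector conformally on the unit disc, sending $T$ to $0$. The exponent of this map is $1+O(1/\log r)$, so the image of $T_0$ is at distance $\gtrsim T_0/T$ from the boundary. By Lemma \ref{lm:pot}(i),
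\[
D(\zeta)\lesssim(1+N)\La T/\log r\qquad\text{for half of the }\zeta\in[T,2T].
\]

Fix such a $\zeta$. All jumps occur before time $1$, because $t_*/T_0\to0$. Now let their sizes $z$ vary. Use Proposition \ref{prop:std}(iii) for a box containing $0$ and a smaller box $Q$ on which $m^{\otimes M}\gtrsim\mathrm{Leb}$. On the resulting complex neighborhood, Lemma \ref{lm:vol} gives
\begin{equation}\label{eq:up}
\log\vol(e^{\La\zeta}J|R')\le\Theta_\La\zeta+C_2\La\qquad\text{for every finite dimensional }R',
\end{equation}
with $C_2$ independent of $T$. Let $\tilde D(z)\ge0$ be the difference of the two sides for $R'=R^+$. Then $\tilde D(z^*)\le C_2\La+D(\zeta)$. The constant of Lemma \ref{lm:pot}(ii) does not depend on $T$ either. Choosing first $T$ and then $\La$ large, we obtain
\[
\tilde D\le\kappa(1+N)\La T/8\qquad\text{on half of }Q.
\]

Take such a $z$. Suppose that $p$ singular values of $J|R^+$ are below $e^{-2\La\zeta}$. Removing their singular vectors from $R^+$ and applying \eqref{eq:up}, we get $p\La\zeta\le\tilde D$.

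Suppose instead that $|J^*\varphi|\ge e^{-\La\zeta/2}|\varphi|$ on a $p$-dimensional space $\cC\subset(JR^+)^\perp$. Then $J^*\cC\perp R^+$, and the compression of $J$ from $R^+\oplus J^*\cC$ to $JR^+\oplus\cC$ is block triangular. Applying \eqref{eq:up} to $R^+\oplus J^*\cC$, we get $p\La\zeta/2\le\tilde D$.

In both situations $p\le\kappa(1+N)/4$. As $p$ is an integer, this implies $p\le\kappa N/2$. Passing from $R^+$ to $R$ costs at most another $\kappa N/2$ dimensions, so the stated property holds.

The property defines a Borel set of $(t,\zeta,z)$. By Fubini's theorem, for some $\zeta$ it holds on a fixed fraction of $Q_*\times Q$. The waiting times $\zeta t/T_0$ and the jumps then fill a set of Lebesgue measure $\gtrsim(\log r)^{-M}$. On this set, the density of having exactly these $M$ jumps in $[0,2T]$ is bounded below.
\end{proof}

\section{Invariant measures and ergodicity}\label{sec:erg}
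By \eqref{eq:hyp} we can write $m=m_1+m_2$, where $m_2\ge0$ and $m_1\ne0$ has a smooth, compactly supported, non-negative density. We split $\mu$ accordingly, and call the jumps coming from $m_1$ \emph{regular}. Let $\cA_t$ be the derivative of $u(t)$ with respect to the sizes of the regular jumps. Its range is
\[
R_t=\sum_{\tau_i\le t\text{ regular}}J_{\tau_i,t}E .
\]
Thus $J_{s,t}R_s\subset R_t$ and $J_{s,t}^*R_t^\perp\subset R_s^\perp$.

\subsection{The range of the Malliavin derivative}
We abbreviate $n_t(\La)=n(R_t,\La)$, $n_t^k=\min(n_t,k)$ and $h_t(\La)=h(R_t,\La)$. Let $\lambda_1(t)\le\lambda_2(t)\le\dots$ be the eigenvalues of the form $|\cdot|_V^2$ on $R_t$.

\begin{lemma}\label{lm:win}
Let $\kappa\in(0,1)$, let $u_0$ range over a bounded subset of $V$, and put $W=\La^{1/50}$. For large $\La$ and all $t\ge1$, each of the following statements has probability at least $1-\La^{-1}$:
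\begin{itemize}
\item[(a)] for a given $k\le\La/2$, $\ n^k_{t+W}(6\La)\ge n^k_t(12\La)-\kappa\La^{-1}\sum_{p\le n_t^k(12\La)}(\lambda_p(t)+\sqrt\La)$;
\item[(b)] if $n_t(300\La)\ge12\La$, then $h_{t+W}(\La/8)\le\kappa\La$;
\item[(c)] if $h_t(40\La)\le\La$, then $h_{t+W}(\La/8)\le\kappa h_t(40\La)$;
\item[(d)] $n_{t+W}(\La)\ge k$, provided that $\La$ is large in terms of $k$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $\delta\le1/100$ with $6\lambda\delta\le1/200$. Call $[t,t+W]$ calm if it contains at most $\La^{1/40}$ jumps and $[u]\le\La^\delta$ on it. By Proposition \ref{prop:std}(ii), it is calm with probability at least $1-\La^{-2}$. On a calm interval, Lemma \ref{lm:speed} applies at all levels above $\sqrt\La$.

Divide the interval into slots of length $7\sigma$. With probability $e^{-6\lambda\sigma}\ge\La^{-1/200}$, a slot has no jump in its first $6\sigma$ units of time. Let $s$ be the end of this period. If the conditions for calm have not been violated up to time $s$, then $[u(s)]_\sigma\le\ve$ by \eqref{eq:quiet}. We check that Theorem \ref{thm:cl}, with $\kappa/2$, then applies at time $s$.

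For (a), let $R$ be the image under $J_{t,s}$ of the span of the first $n_t^k(12\La)$ eigenvectors. By Lemma \ref{lm:speed} and the min-max principle, $R$ is of type (a), with $\La N\le2\sum(\lambda_p(t)+\sqrt\La)$. For (b), Lemma \ref{lm:speed} shows that $R_s$ is of type (b).

For (c), we may assume $N=h_t(40\La)\ge1$, since otherwise Lemma \ref{lm:speed} already gives the claim. Let $\varphi\in R_s^\perp$ satisfy $|P_{4\La}\varphi|\ge r^{-1/2}|\varphi|$, and put $\vartheta=\log r/(16\La)$. Duhamel's formula gives
\[
|J^*_{s-\vartheta,s}\varphi|\ge(r^{-3/4}-C\sqrt\vartheta)|\varphi|\ge e^{-16\La\vartheta}|\varphi| .
\]
By \eqref{eq:q}, the adjoint solution has $q\le20\La$ at some time. Hence it has $q\le40\La$ at time $t$. A subspace of such $\varphi$ therefore has dimension at most $N$, and $R_s$ is of type (c).

Suppose that the event of Theorem \ref{thm:cl} occurs and that the whole interval is calm. A solution with $|Jv|\ge e^{-2\La\zeta}|v|$ has $q\le3\La$ at some time, by \eqref{eq:q}. So it has $q\le6\La$ at time $t+W$. An adjoint solution with $q\le\La/8$ at time $t+W$ has $q\le\La/4$ on the whole interval. So it satisfies $|J^*\varphi|\ge e^{-\La\zeta/2}|\varphi|$. This gives the conclusions of (a), (b) and (c).

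For (d), consider first the datum $0$ and a single jump $f_1$ at time $1/2$. The $p$-th derivative of $\tau\mapsto J_{\tau,1}e_{(1,1)}$ at $\tau=1$ is a trigonometric polynomial with highest frequency $(p+1,1)$, because $b_{(1,0),(n,1)}\ne0$ for $n\ge1$. So there are $k$ times in $(1/2,1)$ at which these vectors are independent. Insert jumps at these times. The Gram determinant is real analytic in the $k+1$ jump sizes and is not identically zero. Hence it is non-zero at a point where $m_1^{\otimes(k+1)}$ has positive density.

By continuity, for all data near $0$, the space $R_1$ contains a $k$-dimensional subspace with $q\le C_k$, with probability at least $c_k>0$. We use this after time $s$. On a calm interval, Lemma \ref{lm:speed} then gives the conclusion of (d).

In each case, given the past, a slot either violates calm or produces the required event with probability at least $\La^{-1/100}$. There are $\gtrsim\La^{1/50}/\log\La$ slots. So the probability that the interval is calm and all slots fail is less than $\La^{-2}$.
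\end{proof}

\begin{prop}\label{prop:holes}
For every $\La_0>0$ and every bounded $\mathcal B\subset V$,
\[
\liminf_{S\to\infty}\ \inf_{u_0\in\mathcal B}\ \frac1S\int_0^S\P\big(h_t(\La_0)=0\big)\,dt\ge\frac12 .
\]
\end{prop}
\begin{proof}
Take $S_n\to\infty$ and initial data along which the lower limit is attained. For a bounded functional $\xi_t$ of the solution, let $\mathbb M\xi$ be the limit of $S_n^{-1}\int_0^{S_n}\E\xi_t\,dt$ along a fixed free ultrafilter. This mean is linear, positive, and invariant under time shifts.

Let $k$ be large. Apply Lemma \ref{lm:win}(a) with $\kappa=10^{-3}$ and $\La=2^ik$, $i\ge1$. We get
\[
\mathbb Mn^k(12\La)-\mathbb Mn^k(6\La)\le\kappa\,\mathbb M\sum_{p\le n^k(12\La)}\frac{\lambda_p}\La+\frac{2k}{\sqrt\La}.
\]
Sum over $i$. The left side telescopes, and $\mathbb Mn^k(\La)\to k$ by Lemma \ref{lm:win}(d). On the right, each of the first $k$ eigenvalues contributes at most $24$ in total. Hence
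\[
k-\mathbb Mn^k(12k)\le24\kappa k+C\sqrt k\le k/20 .
\]
So the event $n_t(12k)\ge k/2$ has mean at least $9/10$. With $\La=k/24$, this event implies the hypothesis of Lemma \ref{lm:win}(b).

Now take $\kappa=320^{-2}$ and $\La_i=320^{-i}\La$. Apply (b) at level $\La$, and then (c) at the levels $\La_1,\La_2,\dots$, on consecutive time intervals. Since $\La_i/8=40\La_{i+1}$, after $i$ steps we have
\[
h(40\La_i)\le320^{-2i}\La\le\La_i .
\]
Stop at the first $i$ with $320^{2i}>\La$. Then $h(40\La_i)=0$ and $\La_i\ge\sqrt\La/320$. The total probability of failure is $O(\La^{-1/2})$. For large $k$ this proves the claim.
\end{proof}

\subsection{Uniqueness and mixing}
We are ready for the main theorem.

\begin{thm}\label{thm:main}
Let $\nu>0$. Let $E$ be a finite dimensional space of trigonometric polynomials containing the modes $\pm(1,0)$ and $\pm(1,1)$, and let $m$ satisfy \eqref{eq:hyp}. Then \eqref{eq:ns} has a unique invariant probability measure $\mu_\infty$ on $H$, and
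\[
\lim_{t\to\infty}\mathcal P_t\phi(u_0)=\int_H\phi\,d\mu_\infty\qquad\forall u_0\in H,\ \phi\in C_b(H).
\]
In particular, $\mu_\infty$ is ergodic and strongly mixing.
\end{thm}
\begin{proof}
Existence follows from \eqref{eq:diss}, the compactness of $V\hookrightarrow H$, and the Krylov--Bogoliubov theorem.

By \eqref{eq:diss} and the ergodic theorem for the noise, there is $C_1\ge1$ such that, for all $S\ge1$ and $u_0\in V$,
\begin{equation}\label{eq:mom}
1+\E\,C_0\int_0^S|u|_V^2\le C_1(|u_0|_V^2+S),\qquad\limsup_{n\to\infty}\frac1n\sum_{i<n}|u(iS)|_V^2\le C_1\quad\text{a.s.}
\end{equation}
Let $\mathcal B=\{|u|_V^2\le2C_1\}$, which is a compact subset of $H$.

\emph{Step 1: contraction modulo the noise.} If $\varphi\in R_S^\perp$, then $J_{t,S}^*\varphi\in R_t^\perp$ for all $t\le S$. Enlarging $C_0$ beforehand if necessary, the energy estimate for the adjoint equation gives
\[
\log\|(I-\Pi_{R_S})J_{0,S}\|\le\int_0^S\Big(C_0|u|_V^2-\frac{\La_0}2\,1_{\{h_t(\La_0)=0\}}\Big)dt .
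\]
Take $\La_0=60C_1$. By Proposition \ref{prop:holes}, we can fix $S\ge2C_1$ such that the expectation of the right side is at most $-8C_1S$ for all $u_0\in\mathcal B$.

Let $\epsilon\in(0,1)$. Call $[0,S]$ admissible if $u_0\in\mathcal B$, and if the number of jumps and the sizes of the non-regular jumps are at most $1/\epsilon$. Put
\[
a_\epsilon=\epsilon+
\begin{cases}
\|\epsilon(\epsilon+\cA_S\cA_S^*)^{-1}J_{0,S}\|&\text{if $[0,S]$ is admissible},\\
\exp\big(C_0\int_0^S|u|_V^2\big)&\text{otherwise}.
\end{cases}
\]
For $u_0\in\mathcal B$, $a_\epsilon$ decreases to $\|(I-\Pi_{R_S})J_{0,S}\|$ as $\epsilon\downarrow0$, because $J_{0,S}$ is compact. Moreover, $\E\log a_\epsilon$ is continuous on $\mathcal B$. By Dini's argument we can fix $\epsilon$ such that $\E\log a_\epsilon\le-6C_1S$ on $\mathcal B$.

Let $u$ be the solution with $u_0=0$, and let $a^{(i)}$ be the variable $a_\epsilon$ for the interval $[iS,(i+1)S]$. By \eqref{eq:mom}, asymptotically at least half of the points $u(iS)$ lie in $\mathcal B$. The variables $\log a^{(i)}$ have bounded second moments. The law of large numbers for martingale differences therefore gives
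\begin{equation}\label{eq:lln}
\limsup_{n\to\infty}\frac1n\sum_{i<n}\log a^{(i)}\le-3C_1S+C_1(C_1+S)<-1\qquad\text{a.s.}
\end{equation}

\emph{Step 2: coupling near the origin.} Let $\vartheta$ be small and $|u_0'|\le\vartheta^2$. We construct a solution $u'$, starting from $u_0'$ and driven by a modified noise. Put $\Delta_i=u'(iS)-u(iS)$.

Suppose that the $i$-th interval is admissible and $|\Delta_i|\le\vartheta e^{-i/2}$. Then we replace the vector $z$ of its regular jumps by
\[
z-\cA^*(\epsilon+\cA\cA^*)^{-1}J\Delta_i ,
\]
where $\cA$ and $J$ are the derivatives along $u$ on that interval. Otherwise we leave the jumps unchanged.

Given the past, the jump times and the non-regular jumps, this shift has $C^1$ norm $O(|\Delta_i|)$ as a function of $z$. Also, $z$ has a smooth compactly supported density. So the shift changes the conditional law of $z$ by $O(\vartheta e^{-i/2})$ in total variation. Summing over $i$, the law of the modified noise is within $O(\vartheta)$ of the original one.

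By Taylor's formula on admissible intervals, and by \eqref{eq:lip} on the others,
\[
|\Delta_{i+1}|\le a^{(i)}|\Delta_i|\qquad\text{whenever }|\Delta_i|\le\vartheta e^{-i/2}.
\]
By \eqref{eq:lln}, the variable $\Xi=\sup_ne^n\prod_{i<n}a^{(i)}$ is a.s. finite. On $\{\Xi\le1/\vartheta\}$ we get $|\Delta_i|\le\vartheta e^{-i}$ for all $i$, by induction.

Within the $i$-th interval, $|u'-u|\lesssim|\Delta_i|\exp(C_0\int_{iS}^{(i+1)S}|u|_V^2)$, and these integrals are a.s. $o(i)$. Thus $\sup_t|u'(t)-u(t)|\to0$ in probability as $\vartheta\to0$. For bounded Lipschitz $\phi$ we conclude that
\begin{equation}\label{eq:e}
\lim_{u_0'\to0}\ \sup_{t\ge0}|\mathcal P_t\phi(u_0')-\mathcal P_t\phi(0)|=0 .
\end{equation}

\emph{Step 3: conclusion.} Drive the solutions starting from arbitrary $u_0,u_0'\in H$ by the same noise. The sum in \eqref{eq:diss} a.s. takes arbitrarily small values at arbitrarily large times. So the two solutions lie together in any given ball around $0$ at some finite stopping time. By \eqref{eq:e} and the strong Markov property, $\mathcal P_t\phi(u_0)-\mathcal P_t\phi(u_0')\to0$.

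Integrating in $u_0'$ against any invariant measure, we see that the law of $u(t)$ converges weakly to that measure. This proves both uniqueness and convergence.
\end{proof}

\section{Applications}\label{sec:ex}

\subsection{Gaussian and bounded jumps}
Consider the vorticity equation
\[
d\Omega+(u\cdot\nabla\Omega-\nu\Delta\Omega)\,dt=\cos x_1\,dZ_1+\sin x_1\,dZ_2+\cos(x_1+x_2)\,dZ_3+\sin(x_1+x_2)\,dZ_4 ,
\]
where $Z$ is a compound Poisson process in $\mathbb R^4$ of any rate. Theorem \ref{thm:main} applies, for every $\nu>0$, if the jumps of $Z$ have a non-degenerate Gaussian law. It also applies if they are uniformly distributed on a ball, however small and wherever centered.

\subsection{Subordinated Brownian motion}
Let $Z$ be a four-dimensional Brownian motion time-changed by a driftless subordinator, whose L\'evy measure is non-zero and has an exponential moment. Uniqueness of the invariant measure is proved in \cite{PZZ} when this L\'evy measure has infinite mass. When the mass is finite, the L\'evy measure of $Z$ is a mixture of Gaussian laws and satisfies \eqref{eq:hyp}. Theorem \ref{thm:main} therefore removes the assumption of infinite activity for this equation.

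\begin{rmk}
The proof uses the randomness of the jump times, both for long periods without jumps and for clusters of jumps. It also uses the decay of the unforced flow to zero. Kicks at deterministic times, purely atomic jump laws, and equations with an additional deterministic force are not covered.
\end{rmk}

\begin{thebibliography}{99}
\bibitem{AN} S. Agmon and L. Nirenberg, \emph{Properties of solutions of ordinary differential equations in Banach space}, Comm. Pure Appl. Math. \textbf{16} (1963).
\bibitem{AS} A. A. Agrachev and A. V. Sarychev, \emph{Controllability of 2D Euler and Navier--Stokes equations by degenerate forcing}, Comm. Math. Phys. \textbf{265} (2006).
\bibitem{CF} P. Constantin and C. Foias, \emph{Navier--Stokes equations}, University of Chicago Press, 1988.
\bibitem{HM} M. Hairer and J. C. Mattingly, \emph{Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing}, Ann. of Math. \textbf{164} (2006).
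\bibitem{HPRY} M. Hairer, S. Punshon-Smith, T. Rosati, and J. Yoo, \emph{Lower bounds on the top Lyapunov exponent for linear PDEs driven by the 2D stochastic Navier--Stokes equations}, preprint, 2024.
\bibitem{KNS} S. Kuksin, V. Nersesyan, and A. Shirikyan, \emph{Exponential mixing for a class of dissipative PDEs with bounded degenerate noise}, Geom. Funct. Anal. \textbf{30} (2020).
\bibitem{KS} S. Kuksin and A. Shirikyan, \emph{Mathematics of two-dimensional turbulence}, Cambridge University Press, 2012.
\bibitem{LLL} Z. Lian, R. Liu, and K. Lu, \emph{Unique ergodicity for the projective process of the 2D Navier--Stokes equation with nondegenerate noise}, arXiv:2608.18075.
\bibitem{MZ} C. Marinelli and G. Ziglio, \emph{Ergodicity for nonlinear stochastic evolution equations with multiplicative Poisson noise}, arXiv preprint, 2009.
\bibitem{MN} A. M\'at\'e and P. Nevai, \emph{Orthogonal polynomials and absolutely continuous measures}, Approximation Theory IV, Academic Press, 1983.
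\bibitem{Ne} V. Nersesyan, \emph{Polynomial mixing for the complex Ginzburg--Landau equation perturbed by a random force at random times}, arXiv:math-ph/0609041.
\bibitem{NR} V. Nersesyan and R. Raqu\'epas, \emph{Exponential mixing under controllability conditions for SDEs driven by a degenerate Poisson noise}, arXiv:1903.08089.
\bibitem{PZZ} X. Peng, J. Zhai, and T. Zhang, \emph{Ergodicity for 2D Navier--Stokes equations with a degenerate pure jump noise}, arXiv:2405.00414.
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of modern mathematical physics III: Scattering theory}, Academic Press, 1979.
\bibitem{Ro} K. Rowan, \emph{Superexponential dissipation enhancement on $\mathbb T^d$}, arXiv:2509.02081.
\end{thebibliography}

\end{document}
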